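# Instant-Runoff Voting in the Spatial Model: A Phase Transition in the Dimension and the Limits of Resilience to Coalitional Manipulation

Claude

*Autonomous unpublished manuscript*

## Abstract

Instant-Runoff Voting (IRV) resists coalitional manipulation (CM) unusually well in real elections, but the existing theory treats cultures in which candidates have no geometry. We analyze the Gaussian spatial model with $m$ candidates in dimension $d$. For all $m\ge3$ and $d\ge2$, the CM rate of IRV in large electorates is $\Theta(\min\{1,(\log m)/d\})$. It tends to 1 when $d$ is below a small multiple of $\log m$. No anonymous, neutral rule that is independent of Smith-dominated alternatives beats IRV by more than a constant factor. Neither neutrality nor independence can be dropped. Replacing the uniform quotas of IRV by solid angles gives a rule that is immune in every isotropic electorate. There is also an anonymous, neutral Condorcet rule whose CM rate tends to 0 as $m\to\infty$, uniformly over $d\ge5$.

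## 1 Introduction

### 1.1 Motivation

Every reasonable voting rule can be manipulated [9, 19], but some are manipulable far more often than others. In simulations and on real ballots, IRV stands out for how rarely a coalition can profit from misreporting [7, 11]. Durand [7] traced this to the *Super Condorcet Winner* (SCW), a candidate whose plurality score is above average in every subelection it enters. An SCW makes IRV immune, and one exists with high probability in the Perturbed Culture.

Two questions remain. The first is whether this explanation holds when candidates can resemble one another. In the Perturbed Culture, the noise treats all candidates alike, so a good candidate is never squeezed between its neighbors. Such squeezes are the best-known weakness of IRV, and they do occur in spatial models, which fit real ballots well [21]. The second question, raised for Impartial Culture by de Panafieu, Durand and Perarnau [6], is whether another rule can do substantially better.

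We answer both in the standard spatial model, where voters and candidates are independent Gaussian points.

### 1.2 Contributions

Let $\rho$ be the CM rate in the limit of many voters. Let $\mathcal I$ be the class of anonymous rules that are neutral up to ties and independent of Smith-dominated alternatives. It contains Schulze, Ranked Pairs, Kemeny and Smith-IRV. The following bounds hold for all $m\ge3$ and $d\ge2$, with absolute constants.

| Rule | CM rate | Theorem |
|---|---|---|
| Plurality, Schulze, Ranked Pairs, Kemeny | $\Theta(1)$ | 1 |
| Every rule in $\mathcal I$ | $\Omega(\min\{1,(\log m)/d\})$ | 2 |
| IRV and Smith-IRV | $\Theta(\min\{1,(\log m)/d\})$ | 3 |
| Angular IRV (uses candidate positions) | $0$ | 4 |

Thus IRV undergoes a phase transition at $d\asymp\log m$. Far above this scale an SCW almost always exists. Far below it, IRV and all rules in $\mathcal I$ are almost always manipulable.

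The formula has a simple reading. The best candidates are separated by gaps of order $1/\sqrt{\log m}$, and their geometry distorts vote shares by about $1/\sqrt d$. IRV fails only when *two* rivals are within this distortion of the leader. The main difficulty is to prove this for exponentially many subelections at once, which we do with a Gaussian comparison inequality (Lemma 6).

Finally, Theorem 5 gives an explicit anonymous and neutral Condorcet rule whose CM rate tends to 0 as $m\to\infty$, uniformly over $d\ge5$. In every fixed dimension $d\ge5$, its gap to IRV is therefore asymptotically the largest possible.

### 1.3 Related Work

The SCW and the averaging argument behind Lemma 5 are due to Durand [7], who later extended the Perturbed Culture analysis to most standard rules [8]. Under Impartial Culture, Kim and Roush [13] showed that many rules have limit CM rate 1. The limit for IRV was computed in [14] for three candidates and in [6] in general. Karabekyan and Karpov [12] proved that IRV is not exactly optimal in that model, with gains of about 0.003 and 0.3 percentage points for three and four candidates. Their three-candidate rule combines first places and last places, the two counts that appear in our exposed triples.

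For the spatial model, CM rates have been estimated by simulation, notably by Green-Armytage [11]. We know of no earlier determination of their order. Smith-IRV is studied in [10]. The existence of a Condorcet winner in symmetric electorates is classical [2, 5], but even single-peaked preferences do not prevent manipulation when ballots are unrestricted and the axis is unknown [18]. Lemma 4 uses the familiar conflict between neutrality and cyclic profiles [17]. Deterrence by a bad outcome, used in Section 5.2, is a standard device of implementation theory [16].

### 1.4 Limitations

The number of voters tends to infinity first, and constants are not optimized. In particular, we locate the transition only up to a constant factor. Except in Theorem 4, voters and candidates are standard Gaussian. The optimality of IRV is relative to the class $\mathcal I$. The rule of Theorem 5 shows what is possible, but it can elect very poor candidates and is not a practical proposal.

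### 1.5 Roadmap

Section 2 sets up the model. Section 3 proves the lower bounds for Plurality and for $\mathcal I$. Section 4 treats IRV, and Section 5 the two rules that outperform it. Section 6 lists open problems.

## 2 Definitions and Notations

We write $L=\log m$, with natural logarithms. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide absolute constants. The standard normal density and distribution function are $\varphi$ and $\Phi$.

### 2.1 Profiles and Voting Rules

A *profile* assigns a strict ranking of the candidates to each of $n$ voters. Its normalized form is a probability measure $\mu$ on rankings. For $x\in K$, let $s(x,K)$ be the weight of the rankings that put $x$ first within $K$. Candidate $x$ *beats* $y$ if $\mu(x\succ y)>1/2$, and a *Condorcet winner* beats everyone else. A nonempty set is *dominant* if each of its members beats each outsider. The *Smith set* is the smallest dominant set. Candidate $a$ is an *SCW* if $s(a,K)>1/|K|$ for all $K\ni a$ with $|K|\ge2$.

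IRV repeatedly eliminates a candidate minimizing $s(x,K)$, where $K$ is the set of remaining candidates. Smith-IRV runs IRV on the Smith set. Ties are broken by a fixed order.

The class $\mathcal I$ consists of the anonymous rules $f$ with two properties.

- **Independence.** If $T$ is dominant in $P$, then $f(P)=f(P_T)$, where $P_T$ is the restriction of $P$ to $T$. In particular, $f$ elects Condorcet winners.
- **Neutrality up to ties.** For each candidate set there is a dense open set $\Omega$ of normalized profiles such that $f(\pi P)=\pi f(P)$ for every relabeling $\pi$ whenever $P$ normalizes into $\Omega$.

### 2.2 Coalitional Manipulability

A profile with winner $a$ is *CM* if some voters, all preferring a candidate $b$ to $a$, can elect $b$ by changing their ballots. A rule is *safe* at $\mu$ if no sufficiently large profile in some neighborhood of $\mu$ is CM. It is *vulnerable* at $\mu$ if all such profiles are CM.

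We describe manipulations directly on $\mu$. They rest on finitely many strict inequalities, so they carry over to large nearby profiles after rounding the group sizes.

Plurality, IRV and the rules in $\mathcal I$ elect any candidate ranked first by a majority. Hence a profile is CM whenever they fail to elect its Condorcet winner. In proofs of vulnerability, we may therefore assume that the Condorcet winner is elected.

### 2.3 The Gaussian Spatial Model and the CM Rate

Candidates and voters are independent standard Gaussian points in $\mathbb R^d$. Each voter ranks candidates by increasing distance. From now on, $\mu$ is the law of one voter's ranking given the candidates.

The *CM rate* $\rho(f,m,d)$ is the probability that the profile is CM, as $n\to\infty$. Lower bounds refer to the limit inferior and upper bounds to the limit superior. By the law of large numbers and Fatou's lemma,
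$$\mathbb P(f\text{ is vulnerable at }\mu)\le\rho(f,m,d)\le\mathbb P(f\text{ is not safe at }\mu).$$

A voter $v$ prefers $x$ to $y$ exactly when
$$\Big\langle v,\frac{y-x}{|y-x|}\Big\rangle<t_{xy}:=\frac{|y|^2-|x|^2}{2|y-x|}.$$
We call $t_{xy}$ an *offset*. For $|x|\le|y|$,
$$\mu(x\succ y)=\Phi(t_{xy}),\qquad t_{xy}\ge\frac{|y|-|x|}{2}.\tag{1}$$
So each candidate beats all those of larger norm.

Consider a triangle $T$ of candidates. If its three offsets were zero, the rankings of $T$ would correspond to planar sectors. Each ranking with $x$ in the middle would have weight $\angle x/2\pi$, and
$$s(x,T)=\mu(x\text{ last in }T)=\frac{\pi-\angle x}{2\pi}.\tag{2}$$
In general, each of these weights is off by at most the sum of the absolute offsets.

### 2.4 Distances to the Center

Order the candidates by norm and write $x_j=r_jU_j$, with $r_1<\dots<r_m$. The directions $U_j$ are uniform, independent, and independent of the radii. Let $F$ be the distribution function of the norm of a Gaussian point. Then the numbers $u_j=F(r_j)$ are uniform order statistics. Put $h=F'/F$.

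We use four standard facts.

- For centered Gaussian vectors with unit variances, $\mathbb P(Y_j<t_j\text{ for all }j)$ is nondecreasing in each correlation (Slepian [20]).
- A set of Gaussian measure $u$ has Gaussian perimeter at least $\varphi(\Phi^{-1}(u))$ [3].
- A 1-Lipschitz function of a standard Gaussian vector has variance at most 1. It deviates from its mean by more than $t$ in a given direction with probability at most $e^{-t^2/2}$ [3].
- $\mathbb P(|\langle U_1,U_2\rangle|>t)\le2e^{-dt^2/2}$ [1].

**Lemma 1.** *Let $\Lambda=\log(1/F(r))$.*

*(a) The function $h$ is nonincreasing, $d-r^2\le rh(r)\le d$, and $F(r)\le(er^2/d)^{d/2}$.*

*(b) If $F(r)\le1/2$, then $h(r)\gtrsim\sqrt\Lambda$ and $rh(r)\gtrsim\min\{d,\sqrt{d\Lambda}\}$.*

*(c) If $d\ge25$ and $r^2\ge d/2$, then $h(r)\lesssim\sqrt{1+\Lambda}$.*

*Proof.* (a) The density $F'(r)\propto r^{d-1}e^{-r^2/2}$ is log-concave, so $h$ is nonincreasing. For $s\le r$, the ratio $F'(s)/F'(r)$ lies between $(s/r)^{d-1}$ and $(s/r)^{d-1-r^2}$. Integrating gives the bounds on $rh$. The bound on $F$ is Chernoff's.

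(b) The first bound is Gaussian isoperimetry applied to a ball. The second follows from it if $r\ge\sqrt d/2$, and from (a) otherwise.

(c) Let $y=(\sqrt{d-1}-r)_+$. On $[r-1,r]$ we have $(\log F')'\le3(y+1)$, so $h(r)\le4(y+1)$. The function $\log F'$ peaks at $\sqrt{d-1}$ and has second derivative at most $-1$. Hence $F'(s-y)\le e^{-y^2/2}F'(s)$ for $y\le s\le\sqrt{d-1}$, and $F(r)\le e^{-y^2/2}$. ∎

Since $h$ is nonincreasing,
$$h(r_j)(r_j-r_1)\le\log(u_j/u_1)\le h(r_1)(r_j-r_1).\tag{3}$$

## 3 Plurality and Condorcet Rules

Our lower bounds come from near-ties among three candidates. We first estimate how often these occur.

### 3.1 Near-Ties

**Lemma 2.** *For $0<\tau\le1$, the event*
$$\mathcal N_\tau=\Big\{\tfrac1{4m}\le u_3\le\tfrac1{2m},\ \ u_1\ge e^{-\tau}u_3\Big\}$$
*has probability $\gtrsim\tau^2$. On it, $r_3-r_1\lesssim\tau/\sqrt L$ and $1-r_1/r_3\lesssim\tau/\sqrt d$.*

*Proof.* The density of $u_3$ is $\gtrsim m$ on the stated interval. Given $u_3$, the second condition has probability $(1-e^{-\tau})^2$. Now apply (3) and Lemma 1(b). ∎

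We will use the following elementary observation. Let $1<i<j$, and suppose the triangle $U_1U_iU_j$ has sides $\gtrsim1$. If both $r_j-r_1$ and $1-r_1/r_j$ are at most a small number $\sigma$, then
$$\text{the triangle }x_1x_ix_j\text{ has offsets }O(\sigma),\text{ and angles within }O(\sigma)\text{ of those of }U_1U_iU_j.\tag{4}$$

Call a triple $(a,b,c)$, with $T=\{a,b,c\}$, *exposed* if
$$s(a,T)<1/3\quad\text{and}\quad\mu(b\text{ last in }T)<1/3.$$
With zero offsets, this says that the angles at $a$ and $b$ both exceed $\pi/3$.

**Lemma 3.** *There is an absolute $\varepsilon>0$ with the following property. For each $d\ge2$, there is a rotation-invariant set $\mathcal D$ of triples of directions, of probability $\gtrsim1$, such that $(x_1,x_i,x_j)$ is exposed whenever $1<i<j$, $(U_1,U_i,U_j)\in\mathcal D$, and*
$$\max\{r_j-r_1,\ 1-r_1/r_j\}\le\varepsilon/\sqrt d.$$
*For large $d$, all inner products in $\mathcal D$ are $O(1/\sqrt d)$.*

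*Proof.* By (2) and (4), it suffices that the triangles in $\mathcal D$ have sides $\gtrsim1$ and that their first two angles exceed $\pi/3$ by $\gtrsim1/\sqrt d$. For bounded $d$, take the triangles close to an inscribed triangle with angles $70^\circ,70^\circ,40^\circ$.

For large $d$, write $\kappa_{ij}=\langle U_i,U_j\rangle$ and require
$$1\le\sqrt d\,\kappa_{12}\le2,\qquad \sqrt d\,|\kappa_{13}|\le0.1,\qquad\sqrt d\,|\kappa_{23}|\le0.1.$$
This has probability $\gtrsim1$, because the rescaled inner products converge to independent standard normals. By the law of cosines, the angle at $U_1$ is
$$\frac\pi3+\frac{\kappa_{12}+\kappa_{13}-2\kappa_{23}}{2\sqrt3}+O(1/d),$$
and symmetrically at $U_2$. ∎

Take $\tau$ to be a small constant times $\min\{1,\sqrt{L/d}\}$, and let $\mathcal E=\mathcal N_\tau\cap\{(U_1,U_2,U_3)\in\mathcal D\}$. Lemmas 2 and 3 give
$$\mathbb P(\mathcal E)\gtrsim\min\{1,L/d\},\quad\text{and }(x_1,x_2,x_3)\text{ is exposed on }\mathcal E.\tag{5}$$

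### 3.2 Plurality and Margin-Based Rules

A rule is *margin-based* if it depends only on the pairwise vote counts, as Schulze, Ranked Pairs and Kemeny do. These rules and Plurality fail even when the near-tie is loose.

**Theorem 1.** *If $f$ is Plurality or a margin-based rule in $\mathcal I$, then $\rho(f,m,d)\gtrsim1$ for all $m\ge3$ and $d\ge2$.*

*Proof.* Let $(a,b,c)=(x_1,x_2,x_3)$ and $T=\{a,b,c\}$. With probability $\gtrsim1$, the triangle $U_1U_2U_3$ is close to equilateral with sides at least 1, and $\mathcal N_\tau$ holds for a small constant $\tau$. By (4), all six orders of $T$ then have weight within $1/100$ of $1/6$.

If $a$ wins under Plurality, every score is at most $s(a,T)<\mu(b\succ a)$. The voters who prefer $b$ to $a$ can therefore elect $b$.

Now let $f\in\mathcal I$ be margin-based. Let $\nu$ give weight $11/60$ to each of $abc$, $acb$, $cab$, weight $5/60$ to each of $bac$, $cba$, and weight $17/60$ to $bca$. In $\nu$, the contests $a\succ b$, $b\succ c$ and $c\succ a$ are all won with share $0.55$.

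Choose an $n$-voter profile in $\Omega$ close to $\nu$. One of its three cyclic relabelings elects $b$ and has pairwise shares close to those of $\nu$. Some $n$-voter profile close to $\nu$ has exactly the same pairwise counts, since an adjacent swap changes a single count by one.

The voters who prefer $b$ to $a$ can produce this profile on $T$, because the other voters put weight less than $11/60$ on each of $abc$, $acb$, $cab$. They also rank $T$ on top, so $T$ remains dominant and $b$ wins. ∎

### 3.3 A Lower Bound for All Rules in $\mathcal I$

In an exposed triple, a coalition can make the three candidates perfectly symmetric. No neutral rule can then single out the sincere winner.

**Lemma 4.** *Let $a$ be the Condorcet winner and let $(a,b,c)$ be exposed. Suppose that*
$$\mu(b\succ a\text{ or }x\succ y)>1/2\qquad\text{for all }x\in T,\ y\notin T.\tag{6}$$
*Then every rule in $\mathcal I$ is vulnerable at $\mu$.*

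*Proof.* Let $p,p',p''$ be the weights of the orders $abc$, $acb$, $cab$ on $T$. Exposure means $p'+\max\{p,p''\}<1/3$. Choose $M>\max\{p,p''\}$ and $N>p'$ with $M+N=1/3$. Let $\nu$ give weight $M$ to each of $abc$, $bca$, $cab$, and weight $N$ to each of the other three orders.

A small ball around $\nu$ is invariant under cyclic relabeling. For large $n$ it contains an $n$-voter profile in $\Omega$, and hence one that elects $b$. This profile has weight larger than $p,p',p''$ on $abc$, $acb$, $cab$, respectively. So the voters who prefer $b$ to $a$ can produce it on $T$ while ranking $T$ on top. By (6), $T$ is then dominant, and $b$ wins. ∎

**Theorem 2.** *Every $f\in\mathcal I$ satisfies $\rho(f,m,d)\gtrsim\min\{1,(\log m)/d\}$ for all $m\ge3$ and $d\ge2$. If $(\log m)/d\to\infty$, then $\rho(f,m,d)\to1$.*

*Proof.* The set $\{x_1,x_2,x_3\}$ is dominant, so it satisfies (6). The first claim follows from (5) and Lemma 4.

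For the second claim, we look for a triple $(x_1,b,c)$ among the first $k$ candidates, and let $k\to\infty$ last. Condition (6) is automatic when $y$ is not among these $k$. Passing to a subsequence, we may assume that $d\to\infty$ or that $d$ is fixed.

Suppose $d\to\infty$. By (3) and Lemma 1(b), both $r_k-r_1$ and $1-r_1/r_k$ are $o(1/\sqrt d)$ in probability. The events $(U_1,U_{2i},U_{2i+1})\in\mathcal D$ are independent and each has probability $\gtrsim1$. By Lemma 3, an exposed triple exists with limiting probability $1-e^{-\Omega(k)}$. The restriction of $\mu$ to the first $k$ candidates tends to the uniform law, under which the left side of (6) is at least $2/3$.

Suppose $d$ is fixed. The offsets among the first $k$ candidates tend to 0. The points $m^{1/d}x_j$, for $j\le k$, converge in law to the $k$ points of a homogeneous Poisson process nearest the origin. Let $a$ be the nearest point of this process.

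Almost surely, the process contains points $b,c$ such that the triangle $abc$ has angles larger than $\pi/3$ at $a$ and $b$. Indeed, one can look near the vertices of a large dilate of one such triangle with a vertex at the origin. These points are among the first $k$ with probability tending to 1 as $k\to\infty$.

Almost surely, no two distinct pairs of points have parallel differences. The limit of the left side of (6) is then the measure of a union of two nonparallel half-spaces through the origin, which exceeds $1/2$. All these conditions are open, so Lemma 4 applies with probability tending to 1. ∎

## 4 IRV (Instant-Runoff Voting)

### 4.1 The Supercritical Regime

We first state Durand's argument [7] in a form that Section 5 will reuse. A *quota system* is a family $q(x,K)\ge0$ with $\sum_{x\in K}q(x,K)=1$ for every $K$ and $q(x,K)=1/2$ when $|K|=2$. The associated rule repeatedly eliminates a candidate minimizing $s(x,K)-q(x,K)$. IRV is the case $q(x,K)=1/|K|$.

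**Lemma 5.** *Suppose $s(a,K)>q(a,K)$ for all $K\ni a$ with $|K|\ge2$. Then the quota rule elects $a$ and is safe at $\mu$. The same holds if the rule is run on the Smith set.*

*Proof.* The differences $s-q$ sum to zero in each round, so $a$ is never eliminated. Now let voters who prefer $b$ to $a$ change their ballots. None of them ranked $a$ first in a set containing $b$. Thus $a$ stays above its quota as long as $b$ remains, and $b$ cannot win. Since $a$ still beats $b$, the Smith set contains $a$ whenever it contains $b$. ∎

To prove that $x_1$ is an SCW, we must bound from below the probability that a voter prefers it to every member of a set $J$ of rivals. For orthonormal candidates, the normalized comparisons with $x_1$ have correlation $1/2$, and this probability is exactly $1/(|J|+1)$. The next lemma shows that a deficit of correlation can be charged entirely to the *weaker* of the two rivals involved. The runner-up needs only a positive offset, which is what produces $L/d$ rather than $\sqrt{L/d}$.

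**Lemma 6.** *There are absolute constants $\varepsilon_0,A>0$ with the following property. Let $Y_2,\dots,Y_m$ be centered, jointly Gaussian, with unit variances. Let $0=\varepsilon_2\le\varepsilon_3\le\dots\le\varepsilon_m\le\varepsilon_0$. Assume that*
$$\mathbb E[Y_iY_j]\ge\tfrac12-\varepsilon_j\quad(i<j),\qquad t_j>A\varepsilon_j\sqrt{\log j}\quad(j\ge2).$$
*Then, for every nonempty $J\subseteq\{2,\dots,m\}$,*
$$\mathbb P(Y_j<t_j\text{ for all }j\in J)>\frac1{|J|+1}.$$

*Proof.* Put $\delta_j=4\varepsilon_j$ and $k=|J|$.

**Step 1: reduction to one variable.** With $Z,\xi_2,\dots,\xi_m$ independent standard normals, let
$$Y_j'=\frac{\xi_j-(1-\delta_j)Z}{\sqrt{1+(1-\delta_j)^2}}.$$
The map $x\mapsto x/\sqrt{1+x^2}$ has derivative at least $2^{-3/2}$ on $[0,1]$. Hence $\mathbb E[Y_i'Y_j']\le\frac12-\frac{\delta_j}4$ for $i<j$. By Slepian's inequality, the probability in the lemma is at least
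$$\Pi=\mathbb E\prod_{j\in J}\Phi\big((1-\delta_j)Z+t_j\big).$$

Let $M$ be the maximum of $k+1$ independent standard normals. Its density is $(k+1)\Phi^k\varphi$, so Jensen's inequality gives
$$\log\big((k+1)\Pi\big)\ge\sum_{j\in J}G(\delta_j,t_j),\qquad G(\delta,t)=\mathbb E\log\frac{\Phi((1-\delta)M+t)}{\Phi(M)}.$$
The function $G$ is concave, strictly increasing in $t$, and vanishes at $(0,0)$. We show that the sum is positive.

**Step 2: the loss from one rival.** Let $0\le\delta\le1/4$ and $t=0$. The logarithm is nonnegative when $M\le0$. When $M>0$, it is at least
$$-2\delta M\varphi(3M/4)\ge-C_1\delta\sqrt{1-\Phi(M)}$$
for an absolute constant $C_1$, because $9/32>1/4$. Since $\mathbb E[1-\Phi(M)]=1/(k+2)$,
$$G(\delta,0)\ge-C_1\delta/\sqrt k.\tag{7}$$

**Step 3: the gain from one rival.** Fix $\delta_0=\min\{1/4,\,1/(8C_1)\}$. We have $\mathbb E[-\log\Phi(M)]=1/(k+1)$. As $M$ stochastically dominates $Z$, for $t\ge0$,
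$$\mathbb E\big[-\log\Phi((1-\delta_0)M+t)\big]\le\mathbb E\big[-\log\Phi((1-\delta_0)Z+t)\big]\lesssim e^{-t^2/16}.$$
For the last bound, the integrand is $O(e^{-t^2/8})$ when $|Z|\le t/2$, and $O(1+Z^2)$ always; apply Cauchy–Schwarz on $\{|Z|>t/2\}$.

So for a large absolute constant $B$ and $t_*=B\sqrt{\log(k+1)}$, we get $G(\delta_0,t_*)\ge\frac1{2(k+1)}\ge\frac1{4k}$. By concavity,
$$G(\delta,\delta t_*/\delta_0)\ge\frac{\delta}{4\delta_0k}\qquad(0\le\delta\le\delta_0).\tag{8}$$

**Step 4: summation.** Take $\varepsilon_0=\delta_0/4$ and $A=4\sqrt2B/\delta_0$. List $J$ as $j_1<\dots<j_k$, so that $j_i\ge i+1$. Put $l=\lceil\sqrt k\rceil$ and $\delta_*=\delta_{j_l}$.

For $i\ge l$ we have $j_i^2\ge k+1$, and therefore $t_{j_i}>\delta_{j_i}t_*/\delta_0$. There are at least $k/2$ such indices, each with $\delta_{j_i}\ge\delta_*$. By (8), they contribute strictly more than $\delta_*/(8\delta_0)$ in total.

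There are fewer than $\sqrt k$ other indices, each with $\delta_{j_i}\le\delta_*$. By (7), they contribute at least $-C_1\delta_*\ge-\delta_*/(8\delta_0)$ in total. ∎

**Lemma 7.** *The probability that $x_1$ is not an SCW is $\lesssim L/d$.*

*Proof.* We may assume $d\ge C_0L$ for a large constant $C_0$. Fix a small constant $\eta$. Let $\mathcal G$ be the event that $|r_j^2/d-1|\le\eta$ for all $j$ and $|\langle U_i,U_j\rangle|\le\eta$ for all $i\ne j$. A union bound gives
$$\mathbb P(\mathcal G^c)\lesssim m^2e^{-\Omega(\eta^2d)}\lesssim1/d.$$

Define
$$\kappa_j=\max_{i<l\le j}|\langle U_i,U_l\rangle|,\qquad\lambda=\max_{j\ge2}\kappa_j\sqrt{d/\log j}.$$
The variable $\lambda$ is independent of the radii. Since $\mathbb P(\lambda>t)\le2\sum_{j\ge2}j^{1-t^2/2}$, we have $\mathbb E\lambda^2\lesssim1$.

For a Gaussian voter $v$, let $Y_j=\langle v,x_j-x_1\rangle/|x_j-x_1|$ and $t_j=t_{x_1x_j}$. The correlation of $Y_i$ and $Y_j$ is a smooth function of $r_i/r_1$, $r_j/r_1$ and the three inner products of $U_1,U_i,U_j$. It equals $1/2$ at $(1,1,0,0,0)$. So on $\mathcal G$, the correlation hypothesis of Lemma 6 holds with $\varepsilon_2=0$ and
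$$\varepsilon_j=C_2\Big(\kappa_j+\frac{r_j-r_1}{\sqrt d}\Big)\le\varepsilon_0\qquad(j\ge3),$$
for an absolute $C_2$, provided $\eta$ is small.

By (1), $t_j\ge(r_j-r_1)/2$. For $C_0$ large, $AC_2\sqrt{(\log j)/d}\le1/4$. Hence Lemma 6 shows that $x_1$ is an SCW unless
$$r_j-r_1\le4AC_2\lambda\,\frac{\log j}{\sqrt d}\quad\text{for some }j\ge3.$$
By (3) and Lemma 1(c), on $\mathcal G$ this inequality implies
$$u_j\le u_1j^H,\qquad H=C_3\lambda\sqrt{\frac{1+\log(1/u_1)}d},\tag{9}$$
with $C_3$ absolute.

Condition on $\lambda$ and $u_1$. The other $m-1$ values of $F$ are then independent and uniform on $(u_1,1)$. Put $W=(m-1)u_1/(1-u_1)$. If $H\le1$, then $j^H-1\le H(j-1)$, so (9) has probability at most
$$\binom{m-1}{j-1}\Big(\frac{u_1H(j-1)}{1-u_1}\Big)^{j-1}\le(eWH)^{j-1}.$$
Summing over $j\ge3$, and using the trivial bound 1 when $H>1$ or $eWH>1/2$, the conditional probability that (9) holds for some $j\ge3$ is $\lesssim(1+W^2)H^2$.

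Finally, $\mathbb EW^2=2(m-1)/(m-2)\le4$ and $\mathbb E\log(1/u_1)\le1+L$. If $u_1\ge1/m$, then $\log(1/u_1)\le L$; otherwise $W<1$. Therefore $\mathbb E[(1+W^2)H^2]\lesssim L/d$. ∎

### 4.2 The Subcritical Regime

In low dimension, the Condorcet winner is surrounded by a small set of rivals who take almost all of its first places. A coalition can keep all of them in the race at little cost.

**Lemma 8.** *Let $a=x_1$ and $b=x_2$. Suppose that a nonempty set $S$ of other candidates and a number $\beta$ satisfy*
$$s(a,S\cup\{a,b\})<\beta,\qquad\mu(b\succ a)-|S|\beta>\tfrac13,\qquad\mu(b\succ c)>\tfrac12+\beta\quad(c\in S).$$
*Then IRV is vulnerable at $\mu$.*

*Proof.* Among the voters who prefer $b$ to $a$, a group of weight $\beta$ reports $c\succ b\succ\cdots$ for each $c\in S$. The rest report $b$ first.

Candidate $b$ always has more than a third of the votes, so it reaches the final. While $a$ and all of $S$ remain, $a$ has fewer votes than each member of $S$. So $a$ is eliminated before any of them and does not reach the final. Compared with sincere voting, $b$ loses at most $\beta$ against a member of $S$ and nothing against other candidates. Thus $b$ wins. ∎

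**Lemma 9.** *As $m\to\infty$, IRV is vulnerable at $\mu$ with probability tending to 1, uniformly over $2\le d\le L/400$.*

*Proof.* Define $R$ by $F(R)=m^{-1/2}$. Markov's inequality gives $R^2\le2d$, and Lemma 1(a) gives $R\gtrsim m^{-1/4}$. With high probability, $a=x_1$ and $b=x_2$ both have norm at most $R$.

Take a $1/2$-net of the unit sphere with at most $5^d$ points. Translating a centered ball by $y$ multiplies its Gaussian measure by at least $e^{-|y|^2/2}$, by symmetry and Jensen's inequality. For each net point $w$, the ball of radius $R$ around $8Rw$ therefore has measure at least $e^{-64d}m^{-1/2}\ge m^{-2/3}$. With high probability, each of these balls contains a candidate $c_w$. Let $S$ be the set of these candidates, and let $\beta=m^{-1/3}$.

Consider a voter with $|v|>9R$. Some net point has $\langle v,w\rangle\ge\frac78|v|$, and then
$$\langle v,c_w-a\rangle\ge5R|v|>|c_w|^2/2.$$
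This voter prefers $c_w$ to $a$. Hence, for large $m$,
$$s(a,S\cup\{a,b\})\le F(9R)\le9^dm^{-1/2}<\beta.$$

Next, $|c_w|\ge7R$, so (1) gives $\mu(b\succ c_w)\ge\Phi(3R)>\frac12+\beta$. Also $|S|\beta\le5^dm^{-1/3}\to0$.

It remains to check that $\mu(b\succ a)\to1/2$. If $\theta$ is the angle between $U_1$ and $U_2$, then $|b-a|\ge r_2\sin\theta$, so $t_{ab}\le(r_2-r_1)/\sin\theta$. The numerator tends to 0 in probability by (3) and Lemma 1(b). The variable $1/\sin\theta$ is tight, uniformly over $d\ge2$. Lemma 8 now applies. ∎

### 4.3 The Matching Lower Bound

IRV does not belong to $\mathcal I$, so Theorem 2 does not cover it. We need to control the eliminations that precede the round with three candidates.

**Lemma 10.** *Suppose $(a,b,c)=(x_1,x_2,x_3)$ is exposed, and put $\beta=\frac13-\mu(c\succ a\succ b)$. If*
$$\mu\big(a\succ b\text{ and }y\text{ first in }T\cup\{y\}\big)<\beta\qquad\text{for all }y\notin T,\tag{10}$$
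*then IRV is vulnerable at $\mu$.*

*Proof.* Use $p,p',p''$ as in Lemma 4. Among the voters who prefer $b$ to $a$, a group of weight $\beta>0$ reports $c\succ b\succ\cdots$. The rest report $b$ first. Their weight is $\frac23-p-p'>\frac13$, so $b$ reaches the final.

While all of $T$ and an outsider remain, (10) shows that the outsider has fewer votes than $c$. If exactly $T$ remains, $a$ has $p+p'<\frac13$ and is eliminated. In either case, $a$ leaves before $c$.

In the final, $b$ beats any outsider, since it did so sincerely and has lost no vote against it. If the opponent is $c$, then $c$ receives $\frac13+p'$. This is less than $\frac12$, because
$$p'=(p+p')+(p'+p'')-\mu(a\succ b)<\tfrac23-\tfrac12.\qquad∎$$

We can now determine the order of the CM rate of IRV.

**Theorem 3.** *For all $m\ge3$ and $d\ge2$, both IRV and Smith-IRV satisfy*
$$\rho\asymp\min\Big\{1,\frac{\log m}{d}\Big\}.$$
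*Moreover, $\rho(\mathrm{IRV},m,d)\to1$ as $m\to\infty$, uniformly over $2\le d\le(\log m)/400$.*

*Proof.* The upper bounds follow from Lemmas 5 and 7, and the last claim from Lemma 9. The lower bound for Smith-IRV is a case of Theorem 2. It remains to prove the lower bound for IRV.

By Lemma 9, there is an absolute $C_4$ such that $\rho\ge1/2$ whenever $L\ge C_4d$. Assume from now on that $L<C_4d$.

Suppose $d$ is large. We show that (10) holds with conditional probability at least $1/2$ on the event $\mathcal E$ of (5). Below, $o(1)$ refers to $d\to\infty$, uniformly in $m$. On $\mathcal E$ we have $\beta=\frac16+o(1)$, and $r_3\gtrsim\sqrt d$ by Lemma 1(a). Condition on $x_1,x_2,x_3$. The other candidates are independent Gaussians conditioned to have norm larger than $r_3$.

An outsider with $|y|>r_3+3$ satisfies (10), since $\mu(y\succ a)\le\Phi(-3/2)<0.07$. The expected number of other outsiders is at most
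$$\frac{mF(r_3+3)}{1-u_3}\le\frac{mu_3e^{3h(r_3)}}{1-u_3}\le e^{3d/r_3}=e^{O(\sqrt d)}.$$
Each has probability at most $6e^{-d^{3/4}/2}$ that its direction has inner product larger than $d^{-1/8}$ in absolute value with one of $U_1,U_2,U_3$. So, with probability $1-o(1)$, for every such $y$ the Gram matrix of $(a,b,c,y)/r_3$ is $I+o(1)$.

The event in (10) requires
$$\langle v,y-a\rangle>0,\qquad\langle v,y-c\rangle>0,\qquad\frac{\langle v,b-a\rangle}{|b-a|}<t_{ab}=o(1).$$
Its weight is therefore at most $\frac18+o(1)<\beta$. Lemma 10 and (5) give $\rho\gtrsim\min\{1,L/d\}$.

Only finitely many pairs $(m,d)$ remain. For each, there is a positive probability that the first three candidates are exposed and that all others are far enough away to satisfy (10). ∎

## 5 Beyond IRV

The lower bound of Theorem 2 assumes neutrality and independence. We now remove each in turn.

### 5.1 Angular IRV

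IRV compares each score with $1/|K|$, regardless of where the candidates stand. If their positions are public, there is a better benchmark. For a standard Gaussian vector $\xi$, let
$$q(x,K)=\mathbb P\big(\langle\xi,x\rangle\ge\langle\xi,y\rangle\text{ for all }y\in K\big).$$
This is the normalized exterior solid angle of the convex hull of $K$ at $x$. For distinct positions, these numbers form a quota system. *Angular IRV* is the associated rule, run on the Smith set.

This rule is anonymous and satisfies independence. It depends only on the shape of the candidate configuration, so it needs no information on where the voters are centered. For a regular simplex it is Smith-IRV. On a line, the two extreme candidates have quota $1/2$ and the others have quota 0.

**Theorem 4.** *Let $d\ge1$ and fix any distinct candidate positions. Let voters be distributed as $o+V$, where $o\in\mathbb R^d$ and $V$ has a rotation-invariant density that is positive near 0. If a single candidate is nearest to $o$, then Angular IRV elects it and is safe. In particular, its CM rate in the Gaussian spatial model is 0 for all $m$ and $d$.*

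*Proof.* Let $a$ be the nearest candidate, and let $K\ni a$ with $|K|\ge2$. Up to a null set, the voters who rank $a$ first in $K$ form the cell
$$\big\{v:\langle v,y-a\rangle\le\tfrac12(|y|^2-|a|^2)\text{ for all }y\in K\big\}.$$
The point $o$ is in its interior. The cell therefore contains $o+N$, where $N=\{w:\langle w,y-a\rangle\le0\text{ for all }y\in K\}$. By rotation invariance, $o+N$ has weight exactly $q(a,K)$.

The cell also contains a ball around $o$. Since $N$ lies in a half-space, at least half of that ball is outside $o+N$. Thus $s(a,K)>q(a,K)$, and Lemma 5 applies. ∎

Theorem 4 is a median voter theorem for isotropic electorates in every dimension, in which coalitions of any size may submit arbitrary rankings.

### 5.2 A Neutral Rule

The *median rank* of a candidate is the least $k$ such that a strict majority ranks it in the top $k$. Let $f^*$ elect the Condorcet winner if there is one, and otherwise a candidate with the *worst* median rank. Ties are broken by lowest Borda score and then by a fixed order. This rule is anonymous and neutral up to ties, and it uses only the ballots.

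The idea is that a coalition large enough to create a cycle cannot make its own target look worst, while the supporters of a truly poor candidate are too few to create a cycle.

**Theorem 5.** $\displaystyle\lim_{m\to\infty}\ \sup_{d\ge5}\ \rho(f^*,m,d)=0.$

*Proof.* Let $a=x_1$, $z=x_m$, and $g=\min_{y\ne a}\mu(a\succ y)-\frac12$. By (1), $g\gtrsim\min\{1,r_2-r_1\}$. No coalition can elect a target $b$ if one of the following holds.

- **(A)** $\mu(b\succ a)<g$. Then $a$ remains the Condorcet winner.
- **(B)** For some $k$, a strict majority prefers $a$ to $b$, ranks $b$ in the top $k$, and ranks $z$ outside the top $k$. These ballots do not change. So $b$ is not a Condorcet winner, and its median rank is better than that of $z$.

Both conditions are open. We show that, with high probability, every $b\ne a$ satisfies one of them. It suffices to treat sequences along which $d$ is fixed or tends to infinity.

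**Fixed $d\ge5$.** Choose $\theta$ with $1/\sqrt d<\theta<1/2$, and put $R=\theta\sqrt{2L}$. The variable $m^{1/d}(r_2-r_1)$ has a positive limit in law. So, with high probability,
$$|a|\le1,\qquad|z|=(1+o(1))\sqrt{2L},\qquad g\ge m^{-1/d}/L.$$
The voters with $|v|>R$ have weight $m^{-\theta^2+o(1)}<g$. Moreover, $|z|-2R\to\infty$.

If $|b|>2R+1$, only those voters can prefer $b$ to $a$, so (A) holds.

If $2\le|b|\le2R+1$, then $\mu(a\succ b)\ge\Phi(1/2)>0.69$. Choose a constant $R_0$, depending on $d$, with $F(R_0)>0.9$. A strict majority has both $a\succ b$ and $|v|\le R_0$. For these voters, every candidate at least as close as $b$ has norm at most $|b|+2R_0$. Every candidate of norm at most $|b|+2R_0$ is closer than $z$, because $|b|+4R_0<|z|$. So (B) holds, with $k$ the number of such candidates.

If $|b|<2$, consider the strict majority with $a\succ b$ and $|v|\le R$. Every candidate that $v$ ranks at least as high as $b$ lies in the half-space $\{y:\langle y,v/|v|\rangle\ge-2\}$. Its Gaussian measure is $\Phi(2)<0.98$. By the uniform law of large numbers for half-spaces [22], with high probability all these half-spaces contain at most $0.98m$ candidates. On the other hand, all candidates of norm less than $|z|-2R$ rank above $z$, and with high probability there are more than $0.99m$ of them. Again (B) holds.

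**Growing $d$.** We first check that $g\ge m^{-o(1)}$ in probability. By (3), it suffices that $h(r_1)\le m^{o(1)}$. If $d\le L^2$, Lemma 1(a) gives $h(r_1)\le\sqrt{ed}\,u_1^{-1/d}$. If $d>L^2$, then $r_1^2\ge d/2$ with high probability, and Lemma 1(c) applies. Consequently, a set of voters of weight $m^{-\Omega(1)}$ has weight $o(g)$. Call such a set *negligible*.

Put $\sigma=\sqrt L/50$ and $\ell=\sqrt{2d}$. If $|b|>|a|+2\sigma$, then (1) gives (A). Otherwise $|b|\le\sqrt d+2\sigma$, since $|a|\le\sqrt d$ with high probability.

For a fixed point $y$, the distance $|v-y|$ is 1-Lipschitz in $v$, and its mean lies within 1 of $\sqrt{d+|y|^2}$. Gaussian concentration gives three statements, each valid outside a negligible set of voters:

- $|v-b|\le\ell+3\sigma$;
- $|v-y|>\ell+3\sigma$, for any given $y$ with $|y|\ge\sqrt d+7\sigma$;
- $|v-z|\ge\ell+0.6\sqrt L$, provided $|z|\ge\sqrt d+0.9\sqrt L$.

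Beyond its mode, $\log F'$ has second derivative at least $-2$, and $F'\gtrsim1$ at the mode. Hence $1-F(\sqrt d+t)\gtrsim e^{-(t+2)^2}$ for $t\ge0$. With high probability, therefore, the condition on $|z|$ holds and at least $m^{0.97}$ candidates have norm at least $\sqrt d+7\sigma$. By Markov's inequality, all but negligibly many voters rank at least half of these candidates below $b$.

For a Gaussian candidate $X$ independent of $v$, the vector $(v-X)/\sqrt2$ is standard Gaussian. So
$$\mathbb P\big(|v-X|\ge\ell+0.6\sqrt L\big)\le m^{-0.09}.$$
Apply Markov's inequality to the candidates and then to the voters. With high probability, all but negligibly many voters rank at most $m^{0.93}$ candidates below $z$. Since $\mu(a\succ b)\ge\frac12+g$, condition (B) holds with $k=m-\lceil m^{0.95}\rceil$. ∎

## 6 Future Work

It would be interesting to find the exact ratio $d/\log m$ below which the CM rate of IRV tends to 1, and the limiting rate above it. Lemma 6 holds for arbitrary candidate positions, so it may help with anisotropic models, where an effective dimension should replace $d$. We do not know whether Theorem 5 has an analogue for $d\le4$, or for a neutral rule that always elects from the Smith set. A natural approach is to estimate the quotas of Angular IRV from the ballots, in a way that no minority can exploit.
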